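\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,d}

\title[A dimension-free volume gap]{A dimension-free volume gap for minimal submanifolds in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 53C24, 53C40}
\keywords{Minimal submanifold, volume gap, multiplicity, height function, Simons inequality}

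\begin{document}

\begin{abstract}
Let $f:M^n\looparrowright\Sph^{n+q}(1)$ be a closed minimal immersion which is not totally geodesic, let $S$ be the squared length of its second fundamental form, and let $S_*=\max_MS$. We give a short proof that, whenever $f^{-1}(p)=\{x_1,\ldots,x_m\}$,
\[
 \Vol(M)\ge\left[m+\frac1{128}\sum_{j=1}^m\frac{S(x_j)}{S_*}\right]\Vol(\Sph^n).
\]
This contains the curvature-weighted volume gap of Ge and Li, in which the ratios $S(x_j)/S_*$ are squared and the coefficient is of order $n^{-3}$. The proof uses Simons' inequality and integration by parts against powers of one height function. The same computation recovers the bounds of Ge and Li for linearly full immersions and for hyperplane partitions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$, $q\ge1$, and
$f:M^n\looparrowright\Sph^{n+q}(1)\subset\R^{n+q+1}$
is a smooth minimal immersion of a closed manifold. Its second fundamental form is $h$, and
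\[
 S=|h|^2,\qquad S_*=\max_MS,\qquad \omega_n=\Vol(\Sph^n).
\]
We call $f$ \emph{linearly full} when $f(M)$ spans $\R^{n+q+1}$.

By comparing heat kernels, Cheng, Li, and Yau \cite{CLY} showed that $\Vol(M)/\omega_n$ exceeds $1$ by a definite amount unless $f$ is totally geodesic. Their gap decays very rapidly with $n$. It was improved by Ding--Ge--Li \cite{DGL} and, in large codimension, by Wang--Xie \cite{WX}. For hypersurfaces, Yau conjectured that the smallest volume above $\omega_n$ belongs to a Clifford product. The case $n=2$ was settled by Marques--Neves \cite{MN}, and a recent preprint \cite{OAI} gives a min--max proof for all $n$, in codimension one.

Multiple points also force large volume. If some point has $m$ preimages, then $\Vol(M)\ge m\omega_n$. This is due to Li--Yau \cite{LY} for surfaces and to Nguyen \cite{Ng} in general; see also Ge--Li \cite{GL1}. The following theorem combines the effects of multiplicity and curvature in every codimension.

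\begin{theorem}[Ge--Li {\cite[Theorem~1.4]{GL2}}]\label{thm:GL}
Suppose that $M$ is connected and $f$ is not totally geodesic. If $p\in f(M)$ and $f^{-1}(p)=\{x_1,\ldots,x_m\}$, then
\[
 \Vol(M)\ge\left[m+\varepsilon_n\sum_{j=1}^m\left(\frac{S(x_j)}{S_*}\right)^2\right]\omega_n,
\]
where $\varepsilon_n$ is an explicit constant between $[110n(n+2)^2]^{-1}$ and $[104n(n+2)^2]^{-1}$.
\end{theorem}

The proof in \cite{GL2}, the only one we know, expands the normal component of $p$ along the geodesics issuing from each $x_j$. To control the remainder it needs a pointwise bound for $\nabla h$, which comes from the differentiated Simons identity, a Peng--Terng type inequality and a maximum principle. To separate the sheets and integrate over them, it needs the theorems of Rauch, Klingenberg, Fenchel and G\"unther. We show that all of these steps can be omitted, and that the result becomes stronger.

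\begin{theorem}\label{thm:main}
Suppose that $f$ is not totally geodesic. If $p\in f(M)$ and $f^{-1}(p)=\{x_1,\ldots,x_m\}$, then
\[
 \Vol(M)\ge\left[m+\frac1{128}\sum_{j=1}^m\frac{S(x_j)}{S_*}\right]\omega_n.
\]
In particular, $\Vol(M)\ge\frac{129}{128}\,\omega_n$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} implies Theorem~\ref{thm:GL}, because $0\le S(x_j)/S_*\le1$ and $\varepsilon_n<1/3328$. We are not aware of an earlier volume gap that is uniform in both $n$ and $q$. The coefficient $1/128$ has not been optimized. It cannot be raised above $\sqrt2-1$, since the minimal Clifford products of two $k$-spheres have volume ratio tending to $\sqrt2$ as $k\to\infty$ \cite{IW}.
\end{remark}

The other two theorems of \cite{GL2} follow from the same computation.

\begin{theorem}\label{thm:full}
If $f$ is linearly full, then
\[
 \Vol(M)\ge\frac{n+q+1}{(n+1)(n+3)}\,\omega_n.
\]
\end{theorem}

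\begin{theorem}\label{thm:partition}
Let $H\subset\R^{n+q+1}$ be a linear hyperplane. Every component $\Omega$ of $M\setminus f^{-1}(H)$ satisfies
\[
 \Vol(\Omega)\ge\frac{\omega_n}{(n+1)(n+3)}.
\]
Hence there are at most $(n+1)(n+3)\Vol(M)/\omega_n$ components.
\end{theorem}

\begin{remark}
In \cite[Theorems~1.6 and~1.7]{GL2} the constant $[(n+1)(n+3)]^{-1}$ is replaced by $4(n+1)^n(n+3)^{-n-2}$. The latter is smaller, since $(1+\frac2{n+1})^{n+1}>4$. So both of those theorems follow from the three results above. A bound better than Theorem~\ref{thm:full} is already known from the heat trace \cite[Theorem~3.5]{WX}.
\end{remark}

The proof of Theorem~\ref{thm:main} has three ingredients. Let $\varphi=\langle f,p\rangle$, let $\xi$ be the normal component of $p$, and let $I_k(u)$ be the integral of $u$ against $\max(\varphi,0)^k$, suitably normalized. First, a recursion in $k$ bounds $\Vol(M)/\omega_n-m$ from below by the sum of $I_k(|\xi|^2)$ over odd $k$. Second, the same recursion and Simons' inequality show that $I_k(S)$ is at least a fixed multiple of $\sum_jS(x_j)$ once $k\ge6S_*$. Third, two integrations by parts transfer this bound from $S$ to $|\xi|^2$, at the cost of a factor $k^{-2}$. Summing over $k$ gives the theorem. All integrals are taken over $M$, so the sheets through $p$ never have to be separated.

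Several of the tools come from earlier work. The plan of bounding from below the $|\xi|^2$-term in the spherical monotonicity formula of Choe--Gulliver \cite{CG} is that of Ge--Li \cite{GL2}. Our recursion is a discrete spherical counterpart of Huisken's monotonicity formula \cite{Hu}, in the weighted form of Ecker--Huisken \cite{EH}. Lemma~\ref{lem:volume} is a case of the comparison of weighted densities in \cite{Ng,GL1}, and we prove it directly. Integrals of the Ricci tensor along the gradient of a height function were studied in \cite{GL0}. The new step is Proposition~\ref{prop:defect}, where the contracted Bianchi identity takes the place of a bound for $\nabla h$. Apart from the structure equations, the only result we use without proof is the classical inequality \eqref{eq:Simons}, which is also used in \cite{GL2}.

Section~\ref{sec:prelim} fixes the notation and derives the basic identities. Section~\ref{sec:moments} sets up the recursion, and Section~\ref{sec:defect} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:full} and~\ref{thm:partition} are proved in Section~\ref{sec:full}.

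\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Simons' inequality}

Let $g$ be the induced metric, $\{e_i\}$ a local orthonormal tangent frame, and $\nabla^\perp$ the normal connection of $M$ in the sphere. For a normal vector $\nu$, put $A_\nu(X,Y)=\langle h(X,Y),\nu\rangle$. We identify symmetric $2$-tensors with endomorphisms and use Hilbert--Schmidt norms. Define
\[
 T(X,Y)=\sum_i\langle h(e_i,X),h(e_i,Y)\rangle.
\]
This tensor is positive semidefinite with trace $S$. Hence
\begin{equation}\label{eq:norms}
 |T|\le S,\qquad |A_\nu|^2\le S|\nu|^2.
\end{equation}

Simons' formula \cite{Si} and the matrix inequality of Li--Li \cite{LL} give, in every codimension,
\begin{equation}\label{eq:Simons}
 \Delta S\ge2nS-3S^2.
\end{equation}
We need two consequences, the second obtained at a maximum point of $S$:
\begin{equation}\label{eq:Simons2}
 \Delta S\ge-3S_*S,\qquad\text{and}\qquad 2n\le3S_*\quad\text{if }S_*>0.
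\end{equation}

\subsection{The height function and the normal component}

Fix $p\in f(M)$. Its preimage $\{x_1,\ldots,x_m\}$ is finite, because $f$ is an immersion and $M$ is compact. Put $\varphi=\langle f,p\rangle$ and decompose $p$ orthogonally along $M$ as
\begin{equation}\label{eq:decomposition}
 p=\varphi f+\nabla\varphi+\xi,
\end{equation}
where $\xi$ is normal to $M$ in the sphere. The following identities are standard.

\begin{lemma}\label{lem:identities}
One has
\begin{gather}
 |\nabla\varphi|^2=1-\varphi^2-|\xi|^2,\qquad
 \nabla^2\varphi=-\varphi g+A_\xi,\qquad
 \Delta\varphi=-n\varphi,\label{eq:height}\\
 \Delta|\xi|^2=2T(\nabla\varphi,\nabla\varphi)-2|A_\xi|^2,\label{eq:Jacobi}
\end{gather}
and, for every $w\in C^2(M)$,
\begin{equation}\label{eq:Bianchi}
 \int_M\langle T,\nabla^2w\rangle\dd V=\frac12\int_Mw\,\Delta S\dd V.
\end{equation}
\end{lemma}

\begin{proof}
Taking norms in \eqref{eq:decomposition} gives the first formula. Differentiating \eqref{eq:decomposition} and separating components gives the Hessian formula, whose trace is $\Delta\varphi=-n\varphi$, together with
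\[
 \nabla^\perp_X\xi=-h(X,\nabla\varphi).
\]
Thus $|\nabla^\perp\xi|^2=T(\nabla\varphi,\nabla\varphi)$. By the Codazzi equation and minimality, $\sum_i(\nabla_{e_i}h)(e_i,\cdot)=0$. Therefore
\[
 \Delta^\perp\xi=-\sum_ih(e_i,-\varphi e_i+A_\xi e_i)=-\sum_ih(e_i,A_\xi e_i).
\]
So $\langle\Delta^\perp\xi,\xi\rangle=-|A_\xi|^2$, which proves \eqref{eq:Jacobi}. For the same two reasons,
\[
 (\dv T)(X)=\sum_{i,l}\langle h(e_i,e_l),(\nabla_{e_l}h)(e_i,X)\rangle
 =\langle h,\nabla_Xh\rangle=\tfrac12X(S).
\]
This is the contracted Bianchi identity. Integrating by parts twice gives \eqref{eq:Bianchi}.
\end{proof}

\section{Moments of the height function}\label{sec:moments}

Write $\varphi_+=\max(\varphi,0)$, and let $\varphi_+^0$ be the indicator function of $\{\varphi>0\}$. For integers $k\ge0$ define
\[
 I_k(u)=\frac1{Z_k}\int_Mu\,\varphi_+^k\dd V,
\]
where $Z_k$ is the integral of $\varphi_+^k$ over a great $n$-sphere through $p$. On such a sphere $\xi=0$ and $I_k(1)=1$. Note that $Z_0=\omega_n/2$.

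\subsection{The recursion}

\begin{lemma}\label{lem:recursion}
For $k\ge2$ and $u\in C^{1,1}(M)$,
\begin{gather}
 (k-1)Z_{k-2}=(k+n-1)Z_k,\label{eq:Z}\\
 I_{k-2}(u)=I_k(u)+\frac{I_k(\Delta u)}{k(k+n-1)}+I_{k-2}(u|\xi|^2).\label{eq:recursion}
\end{gather}
Moreover,
\begin{equation}\label{eq:limit}
 \lim_{k\to\infty}I_k(u)=\sum_{j=1}^mu(x_j).
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi_+^k$ is $C^{1,1}$, and \eqref{eq:height} gives, almost everywhere,
\[
 \Delta\varphi_+^k=k(k-1)(1-|\xi|^2)\varphi_+^{k-2}-k(k+n-1)\varphi_+^k.
\]
Integrating this over the great sphere gives \eqref{eq:Z}. To get \eqref{eq:recursion}, multiply it by $u$, integrate by parts over $M$, and divide by $k(k-1)Z_{k-2}=k(k+n-1)Z_k$.

The limit is Laplace's method. The function $\varphi$ attains its maximum $1$ exactly at the points $x_j$, where $\xi=0$ and $\nabla^2\varphi=-g$. Outside small neighborhoods of these points, $\varphi_+^k$ decays exponentially in $k$. In normal coordinates at $x_j$ we have $\varphi=1-|y|^2/2+O(|y|^3)$. Substituting $y=z/\sqrt k$ and using dominated convergence,
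\[
 k^{n/2}\int_Mu\,\varphi_+^k\dd V\longrightarrow(2\pi)^{n/2}\sum_{j=1}^mu(x_j).
\]
On the great sphere this reads $k^{n/2}Z_k\to(2\pi)^{n/2}$, and \eqref{eq:limit} follows.
\end{proof}

\subsection{The volume defect}

\begin{lemma}\label{lem:volume}
One has
\[
 \frac{\Vol(M)}{\omega_n}\ge I_1(1)=m+\sum_{k\text{ odd}}I_k(|\xi|^2).
\]
\end{lemma}

\begin{proof}
The equality follows by summing \eqref{eq:recursion} with $u=1$ over $k=3,5,\ldots$ and using \eqref{eq:limit}.

For the inequality, put $W=\cosh t+s\sinh t$ and $G(s)=\int_0^\infty W^{-n}\dd t$. The function $G$ is $C^1$ and decreasing on $[0,1]$. Since $(1-s^2)\sinh t+sW=\partial_tW$,
\[
 (1-s^2)G'-nsG=\int_0^\infty\partial_t(W^{-n})\dd t=-1.
\]
Let $\eta\in C^1([-1,1])$ be the odd extension of $G(0)-G$, and put $c=nG(0)$. Then $\eta'\ge0$ and $(1-s^2)\eta'-ns\eta=1-c|s|$. By \eqref{eq:height},
\[
 \dv\bigl(\eta(\varphi)\nabla\varphi\bigr)=1-c|\varphi|-\eta'(\varphi)|\xi|^2.
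\]
Integrating, and using $\int_M\varphi\dd V=0$, we obtain
\[
 \Vol(M)\ge c\int_M|\varphi|\dd V=2cZ_1I_1(1).
\]
Equality holds on the great sphere, where $\xi=0$. Hence $2cZ_1=\omega_n$.
\end{proof}

\subsection{A mean-value inequality}

We shall apply the next lemma first to $S$ and then to $|\xi|^2$.

\begin{lemma}\label{lem:mean}
Let $u\ge0$ be smooth, let $b\ge0$, and let $k\ge0$ be an integer with $k+1\ge6S_*$. Suppose that
\[
 I_\ell(\Delta u)\ge\frac b{\ell+n+1}-3S_*I_\ell(u)\qquad\text{for all integers }\ell>k.
\]
Then
\[
 I_k(u)\ge\frac34\left(\sum_{j=1}^mu(x_j)+\frac b{4(k+n+1)(k+n+3)}\right).
\]
\end{lemma}

\begin{proof}
Let $\ell$ run through $k+2,k+4,\ldots$. The last term of \eqref{eq:recursion} is nonnegative, so
\[
 I_{\ell-2}(u)\ge(1-a_\ell)I_\ell(u)+b_\ell,
\]
where
\[
 a_\ell=\frac{3S_*}{(\ell-1)(\ell+1)},\qquad
 b_\ell=\frac b{(\ell+n-1)(\ell+n+1)(\ell+n+3)}.
\]
Here we used $\ell(\ell+n-1)\ge(\ell-1)(\ell+1)$ and $\ell\le\ell+n+3$. Both series telescope:
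\[
 \sum_\ell a_\ell=\frac{3S_*}{2(k+1)}\le\frac14,\qquad
 \sum_\ell b_\ell=\frac b{4(k+n+1)(k+n+3)}.
\]
In particular, every partial product of the factors $1-a_\ell$ is at least $3/4$. Iterating up to an index $L$ gives
\[
 I_k(u)\ge\frac34\Bigl(I_L(u)+\sum_{\ell\le L}b_\ell\Bigr).
\]
Let $L\to\infty$ and use \eqref{eq:limit}.
\end{proof}

\section{The curvature-weighted defect}\label{sec:defect}

In this section $S_*>0$, and we write $\Sigma=\sum_{j=1}^mS(x_j)$.

\begin{proposition}\label{prop:defect}
For every integer $k$ with $k+1\ge6S_*$,
\[
 I_k(|\xi|^2)\ge\frac{9\,\Sigma}{64(k+n+1)(k+n+3)}.
\]
\end{proposition}

\begin{proof}
Note that $k\ge7$ by \eqref{eq:Simons2}. Since $\Delta S\ge-3S_*S$, Lemma~\ref{lem:mean} with $u=S$ and $b=0$ gives
\begin{equation}\label{eq:S-lower}
 I_{k+2}(S)\ge\tfrac34\Sigma.
\end{equation}

Next take $w=\varphi_+^{k+2}/(k+2)$ in \eqref{eq:Bianchi}. By \eqref{eq:height},
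\[
 \nabla^2w=(k+1)\varphi_+^k\,d\varphi\otimes d\varphi-\varphi_+^{k+2}g+\varphi_+^{k+1}A_\xi,
\]
and therefore
\[
 (k+1)\int_M\varphi_+^k\,T(\nabla\varphi,\nabla\varphi)\dd V
 =\int_M\varphi_+^{k}\left[\varphi_+^2\Bigl(S+\frac{\Delta S}{2(k+2)}\Bigr)
 -\varphi_+\langle T,A_\xi\rangle\right]\dd V.
\]
By \eqref{eq:Simons2}, the assumption on $k$, and \eqref{eq:norms},
\[
 \frac{\Delta S}{2(k+2)}\ge-\frac S4,\qquad
 \varphi_+\langle T,A_\xi\rangle\le\varphi_+S^{3/2}|\xi|\le\frac14\varphi_+^2S+S_*^2|\xi|^2.
\]
So the square bracket is at least $\frac12\varphi_+^2S-S_*^2|\xi|^2$. Divide by $(k+1)Z_k$, which equals $(k+n+1)Z_{k+2}$ by \eqref{eq:Z}. Using \eqref{eq:S-lower}, we find
\[
 I_k\bigl(T(\nabla\varphi,\nabla\varphi)\bigr)
 \ge\frac{I_{k+2}(S)}{2(k+n+1)}-\frac{S_*^2}{k+1}I_k(|\xi|^2)
 \ge\frac{3\,\Sigma}{8(k+n+1)}-\frac{S_*}6I_k(|\xi|^2).
\]

Finally, \eqref{eq:Jacobi} and $|A_\xi|^2\le S_*|\xi|^2$ turn this into
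\[
 I_k(\Delta|\xi|^2)\ge\frac{3\,\Sigma}{4(k+n+1)}-\frac73S_*I_k(|\xi|^2).
\]
This holds for every $k$ with $k+1\ge6S_*$. Hence Lemma~\ref{lem:mean} applies with $u=|\xi|^2$ and $b=\frac34\Sigma$, and gives the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $K$ be the least odd integer with $K+1\ge6S_*$. Then $K+1<6S_*+2$, so by \eqref{eq:Simons2}
\[
 K+n+1<6S_*+n+2\le6S_*+2n\le9S_*.
\]
Lemma~\ref{lem:volume} and Proposition~\ref{prop:defect} now give
\[
 \frac{\Vol(M)}{\omega_n}-m
 \ge\frac{9\,\Sigma}{64}\sum_{k=K,K+2,\ldots}\frac1{(k+n+1)(k+n+3)}
 =\frac{9\,\Sigma}{128(K+n+1)}\ge\frac{\Sigma}{128S_*}.
\]
For the last assertion of the theorem, let $p$ be the image of a maximum point of $S$.
\end{proof}

\section{Linearly full volume bounds and hyperplane partitions}\label{sec:full}

As in \cite{GL2}, both remaining theorems are deduced from a sup-norm estimate for squares of height functions. Here that estimate comes directly from the recursion. Put $\kappa=\omega_n/[(n+1)(n+3)]$.

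\begin{lemma}\label{lem:sup}
If $u\in C^{1,1}(M)$ is nonnegative and $\Delta u\ge-2nu$ almost everywhere, then
\[
 \int_Mu\dd V\ge\kappa\max_Mu.
\]
\end{lemma}

\begin{proof}
Let $p$ be the image of a maximum point of $u$. By \eqref{eq:recursion},
\[
 I_{k-2}(u)\ge\left(1-\frac{2n}{k(k+n-1)}\right)I_k(u).
\]
The factor equals $\frac1{n+1}$ for $k=2$. For $k=4,6,\ldots$ it is at least $\frac{(k-2)(k+n+1)}{k(k+n-1)}$, and the product of these numbers telescopes to $\frac2{n+3}$. By \eqref{eq:limit},
\[
 \int_Mu\dd V\ge Z_0I_0(u)\ge\frac{\omega_n}2\cdot\frac2{(n+1)(n+3)}\max_Mu.\qedhere
\]
\end{proof}

Every height function $\psi=\langle f,a\rangle$, $a\in\R^{n+q+1}$, satisfies $\Delta\psi=-n\psi$, by the computation in Lemma~\ref{lem:identities}. Hence $\Delta\psi^2\ge-2n\psi^2$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:full}}]
The height functions form a space of dimension $N=n+q+1$. Let $\psi_1,\ldots,\psi_N$ be an $L^2$-orthonormal basis, and let $Q=\sum_i\psi_i^2$. For fixed $x\in M$, the height function $\psi=\sum_i\psi_i(x)\psi_i$ satisfies $\psi(x)=\int_M\psi^2\dd V=Q(x)$. Lemma~\ref{lem:sup} gives $Q(x)\ge\kappa Q(x)^2$, so $\kappa Q\le1$ on $M$. Integration yields $\kappa N\le\Vol(M)$.
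\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:partition}}]
Let $\psi=\langle f,a\rangle$, where $a\ne0$ is orthogonal to $H$. Since $\psi$ vanishes on $\partial\Omega$, the function $v=\psi\mathbf 1_\Omega$ is Lipschitz. The function $u=v^2$ has the Lipschitz gradient $2v\nabla\psi$, and almost everywhere
\[
 \Delta u=2|\nabla\psi|^2\mathbf 1_\Omega-2nu\ge-2nu.
\]
By Lemma~\ref{lem:sup}, $\kappa\max_Mu\le\int_Mu\dd V\le\Vol(\Omega)\max_Mu$. As $\max_Mu>0$, we get $\Vol(\Omega)\ge\kappa$. Summing over the components bounds their number.
\end{proof}

\end{document}
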